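\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}\def\Pb{\mathbb{P}}\def\R{\mathbb{R}}\def\Sp{\mathbb{S}^{d-1}}
\def\K{\mathcal{K}}\def\F{\mathcal{F}}\def\V{\mathcal{V}}\def\Nn{\mathcal{N}}
\def\z{\mathbf{z}}\def\ee{\mathsf{e}}\def\vv{\mathsf{v}}\def\eps{\varepsilon}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\diam}{diam}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title[]{Convex hull of critical branching\\ random walks and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
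We study the convex hull of a critical branching random walk in $\R^d$, that is, its maximal displacement in all directions at once. The offspring law is attracted by a stable law, and the steps are centred, light-tailed and have a density. We show that with $N$ ancestors the expected number of faces of each dimension is equivalent to an explicit constant times $(\log N)^{d-1}$, and that the steps do not affect this constant. The number of vertices also obeys a law of large numbers. For instance, in the plane and with finite offspring variance, the hull has $(\frac{66}{25}+o(1))\log N$ sides with high probability. The proof starts from a local limit theorem for the maximal displacement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model}

Let $d\geq2$. We consider a population founded by $N$ ancestors born at the origin of $\R^d$. Each particle moves from its birthplace by a random vector distributed as $\xi$, dies at the point it has reached, and leaves there a random number of children with law $\boldsymbol p=(p_n)_{n\geq0}$. All these variables are independent. If $L$ is a L\'evy process and $\mathbf e$ an independent exponential time, the choice $\xi=L_{\mathbf e}$ gives a branching L\'evy process observed at its branching events. A particle and its descendants form a \emph{family}.

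In the critical case there are finitely many particles. We denote by $\K_N$ the convex hull of all the places of death, and by $\F_k(\K_N)$ its number of $k$-dimensional faces. The support function
$$M_\theta=\max_{a\in\K_1}\langle\theta,a\rangle,\qquad \theta\in\Sp,$$
is the maximal displacement of one family in the direction $\theta$.

The tail of $M_\theta$ is now well understood. It was obtained by Sawyer \& Fleischman \cite{SaFl} for Brownian particles, by Lalley \& Shao \cite{LaSh} and Leh\'ericy \cite{Leh} for random walks, and by Profeta \cite{Pro} for spectrally negative L\'evy processes. Stable offspring laws are treated in \cite{HJRS,AuMo}, and the largest distance to the origin in $\R^d$ by Hou \& Zhu \cite{HoZh}. Much less is known about the shape of the colonized region. Dumonteil, Majumdar, Rosso \& Zoia \cite{DMRZ} proposed the hull as a measure of the extent of an epidemic, and studied its mean perimeter and area in the planar Brownian case. Verzani \cite{Ver} studied the local shape of a hull built from the planar Brownian snake.

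Our aim is to count the faces of $\K_N$. This cannot be read off a scaling limit, because every scale contributes equally. For the hull of a single random walk with $n$ steps, the question goes back to Baxter \cite{Bax}. It was solved by Kabluchko, Vysotsky \& Zaporozhets \cite{KVZ}, whose distribution-free formula gives
\begin{equation}\label{eq:KVZ}
\E[\F_k]\sim \frac{2\,k!}{(d-1)!}\stir{d}{k+1}(\log n)^{d-1},
\end{equation}
where the braces denote Stirling numbers of the second kind. Their combinatorial arguments do not apply to trees. To our knowledge, not even the order of magnitude was known in the critical branching case.

\subsection{Statement of the results}

Let $\varphi(s)=\sum p_ns^n$ and $\psi(s)=\varphi(1-s)-1+s$. We work throughout under the following conditions.

\begin{assumption}\label{assum}
The law $\boldsymbol p$ has mean one, and $\psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$. The vector $\xi$ is centred and has a density $\varrho$ such that, for every $m\geq0$,
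$$\sup_{\theta\in\Sp,\,y\in\R}\ \int_{\theta^\perp}(1+|y\theta+z|)^m\varrho(y\theta+z)\,dz<+\infty.$$
\end{assumption}

The first part says that $\boldsymbol p$ is attracted by a $\gamma$-stable law. It holds with $\gamma=2$ as soon as $\boldsymbol p$ has a finite variance $\sigma^2>0$. The second part holds if $\varrho$ is bounded and rapidly decreasing. It also holds for $\xi=L_{\mathbf e}$ if $L$ is centred and has all moments and a nondegenerate Gaussian component. Linear changes of coordinates preserve both the assumption and the face numbers, so we suppose that $\xi$ has identity covariance. Set
\begin{equation}\label{eq:Lambda}
\kappa=\frac2{\gamma-1},\qquad 
\Lambda=\frac{\sqrt\pi\;\Gamma(\kappa+1)\,\Gamma(\kappa+3)\,\Gamma(2\kappa+\frac52)}{(2\kappa+3)\,\Gamma(2\kappa+2)\,\Gamma(\kappa+\frac32)^2}.
\end{equation}
When $\gamma=2$, we have $\kappa=2$ and $\Lambda=66/25$.

\begin{theorem}\label{theo:faces}
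For every $0\leq k\leq d-1$, as $N\to+\infty$,
$$\E[\F_k(\K_N)]\sim\frac{2\,k!}{(d-1)!}\stir{d}{k+1}\left(\frac{\Lambda}{\kappa}\log N\right)^{d-1}.$$
\end{theorem}

\begin{theorem}\label{theo:LLN}
As $N\to+\infty$, the ratio $\F_0(\K_N)/\E[\F_0(\K_N)]$ converges to $1$ in $L^1$.
\end{theorem}

For $d\leq3$, the number of vertices of a simplicial polytope determines its other face numbers, so these are concentrated too. Theorem \ref{theo:LLN} also describes a single large family.

\begin{corollary}\label{cor}
Condition one family either on $\{M_\theta>x\}$, or on survival up to generation $\lfloor x^2\rfloor$. Then, as $x\to+\infty$,
$$\frac{\F_0(\K_1)}{(\log x)^{d-1}}\longrightarrow\frac{2\,\Lambda^{d-1}}{(d-1)!}\qquad\text{in probability.}$$
\end{corollary}

These results rest on local estimates. Define $U:[0,+\infty)\to(0,1]$ by
$$\int_{U(x)}^1\Big(4\int_0^s\psi(t)\,dt\Big)^{-1/2}ds=x.$$
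This function is regularly varying with index $-\kappa$. In the finite variance case, $U(x)\sim6/(\sigma^2x^2)$.

\begin{theorem}\label{theo:local}
As $x\to+\infty$:
\begin{enumerate}
\item The variable $M_\theta$ has a density $f$ which satisfies, uniformly in $\theta$,
$$\Pb(M_\theta>x)\sim U(x)\qquad\text{and}\qquad f(x)\sim\kappa\,U(x)/x.$$
\item Let $A\subset\Sp$ have positive measure. The expected number of facets of $\K_1$ whose outer normal $\theta$ satisfies $\theta\in A$ and $M_\theta>x$ is equivalent to
$$2\,\frac{|A|}{|\Sp|}\,U(x)\,(\Lambda\log x)^{d-1}.$$
\end{enumerate}
\end{theorem}

The tail estimate in Point (1) is essentially known, and we include a proof because we need its uniformity. The density estimate is the counterpart of a theorem of Leh\'ericy \cite{Leh} for integer steps and finite variance. The case of a density was expected there but not treated.

\begin{remark}
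In terms of the size $x=\sqrt n$ of the walk, Formula (\ref{eq:KVZ}) corresponds to $\Lambda=2$, which is also the limit of (\ref{eq:Lambda}) as $\kappa\downarrow-1$. At equal size, a family with finite variance thus has $(33/25)^{d-1}$ times as many vertices as a single walk. We have not tried to optimize the moment conditions on $\xi$. We do not treat lattice steps, nor the concentration of $\F_k$ for $k\geq1$ and $d\geq4$.
\end{remark}

\subsection{An integral equation}

Fix $\theta\in\Sp$ and write $\xi=Y\theta+Z$ with $Z\in\theta^\perp$. Set $M=M_\theta$ and
$$u(x)=\Pb(M>x),\qquad w=1-u,\qquad q(x)=\varphi'(w(x))1_{\{x>0\}}.$$
We introduce the intensity with which $k$ marked particles of a family die on a hyperplane while all the others die below it. For $x\in\R$ and $\z=(z_1,\dots,z_k)\in(\theta^\perp)^k$, let
$$\mu_k(x)(d\z)=\sum_{\mathbf t}\Pb(\mathbf t)\sum_{v_1<\dots<v_k}\bigg(\int\prod_{v\in\mathbf t}\varrho(a_v-a_{v^-})\,da\bigg)d\z.$$
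Here $\mathbf t$ runs over the finite genealogies, and the marked particles $v_i\in\mathbf t$ are listed in lexicographic order. The parent of $v$ is $v^-$, with $a_{v^-}=0$ for the ancestor. We set $a_{v_i}=x\theta+z_i$, and the other $a_v$ are integrated over $\{\langle\theta,\cdot\rangle<x\}$. Put
$$\mu_{k,m}=\sum_{\substack{k_1+\dots+k_m=k\\ k_i\geq1}}\mu_{k_1}\otimes\dots\otimes\mu_{k_m},\qquad \alpha(\z)=|(z_2-z_1)\wedge\dots\wedge(z_k-z_1)|,$$
with $\mu_{0,0}=1$, and $\alpha=1$ when $k=1$. We write $z+\mu$ for the image of a measure $\mu$ when all the points are translated by $z$.

\begin{lemma}\label{lem:equ}
Describe a facet of $\K_N$ by its outer normal $\theta$ and its vertices $x\theta+z_i$. For every measurable $\Phi\geq0$,
\begin{equation}\label{eq:facets}
\E\sum_{\rm facets}\Phi(\theta,x,\z)=\int_{\Sp}d\theta\int_\R dx\sum_{m=1}^d\binom Nm w(x)^{N-m}\int\Phi\,\alpha\,d\mu_{d,m}(x).
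\end{equation}
(If there are exactly $d$ particles, their simplex is counted once for each normal.) Moreover,
\begin{equation}\label{eq:mu}
\mu_k(x)=\E\big[q(x-Y)\,(Z+\mu_k(x-Y))\big]+\sigma_k(x),
\end{equation}
where
\begin{gather*}
\sigma_k(x)=\E\big[1_{\{Y<x\}}(Z+\pi_k(x-Y))\big]+\int_{\theta^\perp}\varrho(x\theta+z)\,(z+\pi_k^0)\,dz,\\
\pi_k(y)=\sum_{m=2}^k\frac{\varphi^{(m)}(w(y))}{m!}\mu_{k,m}(y),\qquad
\pi^0_k=\delta_0\otimes\sum_{m=0}^{k-1}\frac{\varphi^{(m)}(w(0))}{m!}\mu_{k-1,m}(0).
\end{gather*}
\end{lemma}

\begin{proof}
Given the genealogy, the places of death have a joint density, so they are a.s.\ in general position. Thus $d$ of them span a facet exactly when all the others lie on one side of their hyperplane. We integrate first over these other places, as in R\'enyi \& Sulanke \cite{ReSu}, and call $m$ the number of families carrying a mark. The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{ScWe} states that Lebesgue measure on $(\R^d)^d$, counted once for each normal, equals $\alpha(\z)\,d\z\,dx\,d\theta$. This gives (\ref{eq:facets}).

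For (\ref{eq:mu}), we decompose according to the place of death of the ancestor and the number $m$ of its children whose family carries a mark. We use that $\sum_np_n\binom nmw^{n-m}=\varphi^{(m)}(w)/m!$. An unmarked ancestor gives the first term if $m=1$, and $\pi_k$ if $m\geq2$. A marked ancestor gives $\pi_k^0$.
\end{proof}

As in \cite{Pro}, we shall invert the linear part of this equation by a potential kernel. The proofs then follow three steps:
\begin{enumerate}[$i)$]
\item We determine the total mass of $\mu_1$, which is the density of $M$.
\item We estimate the potential kernel, and find that each branching between marked particles produces a factor $\log x$.
\item We solve (\ref{eq:mu}) asymptotically, by induction on $k$.
\end{enumerate}
All constants and limits below are uniform in $\theta$, and also over the orthogonal projections of the process on subspaces of $\R^d$. For limits in law, this means convergence along any sequence of directions, with $\theta^\perp$ identified with $\R^{d-1}$. We write $O(x^{-\infty})$ for a term which is $O(x^{-m})$ for all $m$, and $o_\eps(1)$ for a bound which vanishes as $\eps\downarrow0$.

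\section{The maximal displacement: proof of Theorem \ref{theo:local} (1)}

Set $\lambda=(\kappa+1)(\kappa+2)/2\geq6$ and $\nu=\kappa+3/2$. Karamata's theorem and the monotone density theorem \cite{BGT} give
$$U''=2\psi(U)\sim\kappa(\kappa+1)\frac{U}{x^2},\qquad \psi'(s)\sim\gamma\frac{\psi(s)}s,\qquad\psi''(s)\sim\gamma(\gamma-1)\frac{\psi(s)}{s^2}.$$
Since $\varphi^{(m+1)}(1-s)\leq\frac2s\varphi^{(m)}(1-\frac s2)$, we also have
\begin{equation}\label{eq:der}
\varphi^{(m)}(1-s)\leq C_m\,\psi(s)s^{-m},\qquad m\geq2,\ 0<s\leq1.
\end{equation}

\subsection{The tail}
Write $M=Y+M^+$, where $M^+\geq0$ is the maximal displacement measured from the place of death of the ancestor. Let $v=\Pb(M^+>\cdot)$, $Ph(x)=\E[h(x-Y)]$ and $\Theta(s)=s-\psi(s)$. Then $u=Pv$. Moreover $v=1$ on $(-\infty,0)$ and $v=\Theta(Pv)$ on $[0,+\infty)$.

We use a comparison principle. Let $h_1,h_2:\R\to[0,1]$. Suppose that, at each point where $h_1>h_2$, we have $h_1\leq\Theta(Ph_1)$ and $h_2\geq\Theta(Ph_2)$. The function $\Theta$ is increasing and subadditive, so $\Delta=\sup(h_1-h_2)^+$ satisfies $\Delta\leq\Theta(\Delta)$. Hence $\Delta=0$.

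Extend $U$ by $1$ on the negative half-line and fix $b>0$, $b\neq1$. By Taylor's formula, as $t\to+\infty$,
$$\Theta\big(\E[U(t-bY)]\big)-U(t)=(b^2-1+o(1))\,\psi(U(t)).$$
Choose $B$ such that this has the sign of $b-1$ for $t\geq B$. If $b>1$, the comparison principle gives $U(bx+B)\leq v(x)$. If $b<1$, choose $a>0$ such that $v(a)\leq U(B)$ for all $\theta$, which is possible because $\K_1$ is bounded. The principle then gives $v(x)\leq U(b(x-a))$. Letting $b\to1$, we obtain $v\sim U$, and so $u\sim U$. In particular,
\begin{equation}\label{eq:q}
1-q(x)=\psi'(u(x))\sim\lambda/x^2.
\end{equation}

\subsection{A killed random walk}
The variable $M^+$ has an atom $\varphi(w(0))$ at $0$, and distribution function $\varphi(w)$ on $[0,+\infty)$. Hence $M$ has a bounded density $f$ which satisfies
$$f=s_*+Qf,\qquad Qh=P(qh),\qquad s_*(x)=\varphi(w(0))\int_{\theta^\perp}\varrho(x\theta+z)\,dz.$$
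As in \cite{LaSh,Leh}, we use a Feynman--Kac representation. Under $\Pb_x$, $x\geq0$, let $(X_n,Z_n)$ be a random walk started at $(x,0)$ with increments distributed as $(-Y,Z)$. We kill it at each step $n\geq1$ with probability $1-q(X_n)$, and call $\zeta$ the killing time. Set
$$Gs(x)=\E_x\sum_{n<\zeta}s(X_n),\qquad T_b=\inf\{n:X_n\leq b\},\qquad \bar y=1+y.$$
Then $f=Gs_*$. The killing rate $r=1-Q1$ satisfies $r(y)\sim\lambda/y^2$, and $r(y)\asymp\bar y^{-2}$ on $[0,+\infty)$. For every nonnegative adapted process $(H_n)$,
\begin{equation}\label{eq:kill}
\E_x\sum_{n<\zeta}r(X_n)H_n=\E_x[H_{\zeta-1}].
\end{equation}
For $h(y)=y^2$ we have $h-Qh\to\lambda-1\geq5$ at infinity, so $h-Qh\geq1-Cr$ on $[0,+\infty)$. Summing this inequality and then applying Doob's inequality yields
\begin{equation}\label{eq:mom}
\E_x[\zeta]+\E_x\Big[\max_{n\leq\zeta}\big(X_n^2+|Z_n|^2\big)\Big]\leq C\bar x^2.
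\end{equation}
Fix $\eps\in(0,1)$, and let $T=T_{\eps x}$ and $J=[\eps x-\sqrt x,\eps x]$. A jump from $y>\eps x$ to below $J$ requires $|\xi|\geq y-\eps x+\sqrt x$. The integral of $1+|\xi|^2$ over this event is $O(x^{-\infty})\,r(y)$, uniformly in $y$. So (\ref{eq:kill}) and (\ref{eq:mom}) give
\begin{equation}\label{eq:over}
\E_x\big[1+|Z_T|^2;\ T\leq\zeta,\ X_T\notin J\big]=O(x^{-\infty}).
\end{equation}
Finally, since $s_*$ decreases rapidly, every stopping time $T\leq T_{\eps x}$ satisfies
\begin{equation}\label{eq:harm}
0\leq f(x)-\E_x[f(X_T);\,T<\zeta]=O(x^{-\infty}).
\end{equation}

\subsection{Study of the density}
Let $n=\lceil\eps x^2\rceil$ and $f^*(x)=\sup_{y\geq x}f(y)$. For the unkilled walk, put $A(x)=\E_x[f(X_n);X_n>x/2]$. Kolmogorov's inequality gives $\Pb_x(T_{x/2}\leq n)\leq5\eps$ for large $x$. On the complementary event, the probability of being killed by time $n$ is at most $C\eps$. Thus (\ref{eq:over}) and (\ref{eq:harm}), the latter with $T=T_{x/2}\wedge n$, give
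\begin{equation}\label{eq:fA}
|f(x)-A(x)|\leq C\eps f^*(x/4)+O(x^{-\infty}),
\end{equation}
where $C$ does not depend on $\eps$.

Let $\mathfrak n_t$ be the centred Gaussian density with variance $t$. By the local limit theorem \cite[Theorem 1.1]{BoGo}, the density of a sum of $n$ copies of $Y$ differs from $\mathfrak n_n$ by at most $C/n$. Here $C$ depends only on bounds for the density and the third moment of $Y$. Since $u\sim U$, we deduce that
$$\frac{xA(x)}{U(x)}\xrightarrow[x\to+\infty]{}\int_{1/2}^{+\infty}\mathfrak n_\eps(1-t)\,\kappa t^{-\kappa-1}dt=\kappa+o_\eps(1).$$
For one small enough $\eps$, (\ref{eq:fA}) shows that $h(x)=xf^*(x)/U(x)$ satisfies $h(x)\leq C+h(x/4)/2$ for large $x$. Hence $h$ is bounded. Going back to (\ref{eq:fA}) and letting $\eps\downarrow0$, we obtain $f(x)\sim\kappa U(x)/x$. \qed

We record the following consequence:
\begin{equation}\label{eq:phi2}
\varphi''(w(x))f(x)\sim2\lambda/x^3.
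\end{equation}

\section{The potential kernel}

Set $g(y)=U(y)/\bar y$ and $\ell(y)=\log(3+y)$. Define
$$s_0(y)=g(y)\,\bar y^{-3},\qquad s_j(y)=g(y)\,\ell(y)^{j-1}\bar y^{-2}\quad(j\geq1).$$
Let $R$ be a Bessel process of index $-\nu$ started at $1$, and $\tau_\eps$ its hitting time of $\eps$. The time $\tau=\tau_0$ is distributed as $1/(2\Gamma_\nu)$, where $\Gamma_\nu$ is a Gamma variable of parameter $\nu$, see \cite{GJY}. For $\gamma=2$, this is the Bessel process of dimension $-5$ which Le Gall \cite{LeG} identified as the path leading to the extremum of the Brownian snake. Let $\Nn$ be an independent standard Gaussian vector of $\theta^\perp$.

\begin{lemma}\label{lem:G}
\begin{enumerate}[$(i)$]
\item For $j\geq0$ and $x\geq0$,
$$\E_x\sum_{n<\zeta}s_j(X_n)\Big(1+\frac{\bar X_n^2+|Z_n|^2}{\bar x^2}\Big)\leq C g(x)\ell(x)^j.$$
\item Let $j\geq1$. If $0\leq s\leq Cs_j$ and $s(y)\sim f(y)y^{-2}(\log y)^{j-1}$, then
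$$Gs(x)\sim\frac{f(x)(\log x)^j}{j\nu}.$$
\item Let $s$ be as in $(ii)$, or $s=s_*$. Choose the walk and an index $n<\zeta$ with weight $s(X_n)/Gs(x)$. As $x\to+\infty$, we have $X_n/x\to0$ and $Z_n/x\to\sqrt\tau\Nn$ in law. In the first case, we also have $X_n\to+\infty$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $H=Gs_j$ and $\widetilde H(x)=\E_x\sum_{n<\zeta}s_j(X_n)(\bar X_n^2+|Z_n|^2)$. By (\ref{eq:kill}) and (\ref{eq:mom}), $H\leq C$ and $\widetilde H\leq C\bar x^2$. We cut the sums at $T=T_{x/2}$. For the same reason, the terms before $T$ contribute at most $\sup_{y>x/2}(s_j/r)(y)\leq Cx^2s_j(x)$ to $H$, and at most $Cx^4s_j(x)$ to $\widetilde H$. The Markov property, (\ref{eq:over}) and (\ref{eq:harm}) then give, for large $x$ and $J=[x/2-\sqrt x,x/2]$,
$$\frac Hf(x)\leq\sup_J\frac Hf+C\frac{x^2s_j(x)}{g(x)}.$$
Iterating $O(\log x)$ times yields $H\leq Cg\ell^j$. With $|Z_n|^2\leq2|Z_T|^2+2|Z_n-Z_T|^2$, we get in the same way
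$$\frac{\widetilde H}f(x)\leq2\sup_J\frac{\widetilde H}f+Cx^2\ell(x)^j,$$
and iterating yields $\widetilde H\leq C\bar x^2g\ell^j$.

$(ii)$ Let $T=T_{\eps x}$. By Donsker's theorem and (\ref{eq:q}), the rescaled walk stopped at $T\wedge\zeta$ converges to a Brownian motion $(B,B')$ started at $(1,0)$, killed at rate $\lambda/B^2$ and stopped when $B=\eps$. By (\ref{eq:kill}),
$$\E_x\sum_{n<T\wedge\zeta}s(X_n)=\E_x\big[(s/r)(X_{\zeta-1});\,\zeta\leq T\big].$$
After division by $f(x)(\log x)^{j-1}$, the integrand on the right is bounded. The quotient therefore converges to the expected integral of $B^{-\kappa-3}$ over the lifetime of the limit process. This expectation equals $\nu^{-1}\log(1/\eps)$, because $h(b)=\nu^{-1}b^{-\kappa-1}\log(b/\eps)$ is bounded on $[\eps,+\infty)$, vanishes at $\eps$ and solves
$$\tfrac12h''-\lambda b^{-2}h=-b^{-\kappa-3}.$$
Take $\eps=1/2$. By (\ref{eq:over}) and (\ref{eq:harm}), the ratio $(Gs/f)(x)$ equals an average of $Gs/f$ over $J$, plus $(\nu^{-1}\log2+o(1))(\log x)^{j-1}$. Iterating gives a Riemann sum for $\nu^{-1}\int_0^{\log x}t^{j-1}dt$.

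$(iii)$ Let $T=T_{\eps x}$. By the previous estimates, $n\geq T$ with probability tending to one. On this event, the path up to $T$ has weight $1_{\{T<\zeta\}}Gs(X_T)/Gs(x)$, and $Gs(X_T)/Gs(x)\to\eps^{-\kappa-1}$ on $\{X_T\in J\}$. The function $b^{-\kappa-1}$ is harmonic for the killed process $B$, and the associated $h$-transform is $R$. Therefore
\begin{equation}\label{eq:path}
\text{the rescaled path up to }T_{\eps x}\text{ converges to }(R,B')\text{ up to }\tau_\eps,
\end{equation}
with $B'$ independent of $R$. Applying $(i)$ from the point $X_T$ shows that the mean of $(X_n^2+|Z_n-Z_T|^2)1_{\{n\geq T\}}$ is at most $C\eps^2x^2$ for large $x$. We conclude by letting $\eps\downarrow0$. The last claim follows from $(i)$ with $j=0$, since $s1_{[0,A]}\leq C_As_0$.
\end{proof}

\section{The faces: proof of Theorems \ref{theo:faces} and \ref{theo:local} (2)}

Let $1\leq k\leq d$. Iterating (\ref{eq:mu}) up to the last common ancestor of the marked particles, we obtain
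\begin{equation}\label{eq:muG}
\mu_k(x)=\E_x\sum_{n<\zeta}\big(Z_n+\sigma_k(X_n)\big),\qquad x\geq0.
\end{equation}
In particular, $\mu_1(x)$ has total mass $Gs_*(x)=f(x)$.

\subsection{A priori estimates}
Let $h(\z)$ be the distance from $0$ to the affine hull of $\z$. For $y\geq0$, set
$$\|\mu\|_y=\int\alpha\,\big(1+h^2/\bar y^2\big)\,d\mu.$$

\begin{lemma}\label{lem:apriori}
For $x\geq0$ and $1\leq m\leq k$,
$$\|\mu_{k,m}(x)\|_x\leq C\,\bar x^{m-1}g(x)^m\ell(x)^{k-m}.$$
For $x<0$, the quantity $\|\mu_{k,m}(x)\|_0$ is bounded and rapidly decreasing.
\end{lemma}

\begin{proof}
Let $\z$ be the concatenation of $\z^1,\dots,\z^m$, and write $\alpha_i=\alpha(\z^i)$ and $h_i=h(\z^i)$. Then
\begin{equation}\label{eq:wedge}
\alpha\leq\prod_i\alpha_i\;\sum_j\prod_{i\neq j}h_i,\qquad\alpha h\leq\prod_i\alpha_ih_i,\qquad h\leq h_1.
\end{equation}
For the first bound, let $o_i$ be the point of the affine hull of $\z^i$ closest to $0$. The multivector defining $\alpha$ is, up to sign, the product of those defining the $\alpha_i$ and of $(o_2-o_1)\wedge\dots\wedge(o_m-o_1)$. Expanding this last factor gives the bound. The second one holds because $\alpha h=|z_1\wedge\dots\wedge z_k|$. It follows that
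$$\|\mu^1\otimes\dots\otimes\mu^m\|_y\leq C\bar y^{m-1}\prod_i\|\mu^i\|_y.$$

We now argue by induction on $k$. The last inequality settles the case $m\geq2$. By (\ref{eq:der}) and $u\asymp\bar yg$, the $m$-th term of $\pi_k(y)$ satisfies
\begin{equation}\label{eq:mterm}
\varphi^{(m)}(w(y))\|\mu_{k,m}(y)\|_y\leq C\,\psi(u(y))\,\bar y^{-1}\ell(y)^{k-m}\leq Cs_{k-m+1}(y).
\end{equation}
Also $\|\pi_k^0\|_0\leq C$. A translation by $z$ preserves $\alpha$ and increases $h$ by at most $|z|$. So Assumption \ref{assum} gives $\|\sigma_k(y)\|_y\leq Cs_{k-1}(y)$, including for $k=1$. The case $m=1$ now follows from (\ref{eq:muG}) and Lemma \ref{lem:G}$(i)$. For $x<0$, one applies (\ref{eq:mu}) once and uses Assumption \ref{assum}.
\end{proof}

\subsection{Study of the limit}
Set $a_k(x)=\int\alpha\,d\mu_k(x)$ and $\hat\mu_k(x)=\alpha\,\mu_k(x)/a_k(x)$. Let $\V$ be the vector space spanned by the differences $z_i-z_j$. Given $\z$, let $\ee$ be a standard Gaussian vector of $\V$. For $k\geq2$, write
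$$\ee=\sum_it_iz_i\quad\text{with}\quad\sum_it_i=0,\qquad\text{and set}\quad\iota=\iota(\z,\ee)=\#\{i:t_i>0\}.$$
This index will allow us to count faces of every dimension. Define polynomials by
$$P_1(s)=\frac{1+s}2,\qquad P_2(s)=s,\qquad P_k=\frac1{k-1}\sum_{i=1}^{k-1}P_iP_{k-i}\quad(k\geq3).$$
With independent copies of $\Nn$ and $\tau$, put
$$\beta_j=\E|\Nn_1\wedge\dots\wedge\Nn_j|,\qquad\beta_0=1,\qquad c=\frac\lambda\nu\,\E\sqrt{\tau+\tau'}.$$

\begin{proposition}\label{prop}
As $x\to+\infty$,
$$a_k(x)\sim\beta_{k-1}\,f(x)\,(c\log x)^{k-1}.$$
Under $\hat\mu_k(x)$, we have $\diam(\z)/x\to0$ in probability. Moreover $z_1/x$, $(\V,\ee)$ and $\iota$ converge jointly in law to independent limits. These are respectively $\sqrt\tau\Nn$, a uniform subspace of dimension $k-1$ with a standard Gaussian vector in it, and (for $k\geq2$) an integer with generating function $P_k$.
\end{proposition}

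\begin{proof}
For $k=1$, use (\ref{eq:muG}) and Lemma \ref{lem:G}$(iii)$ with $s=s_*$. The last transverse step is negligible, since its second moment is at most $CGs_0(x)/f(x)\leq C$. Let now $k\geq2$, and assume the result for smaller values. We first study $\pi_k(y)$ as $y\to+\infty$. By (\ref{eq:mterm}), the terms $m\geq3$ are smaller by a factor $\log y$ than the estimate (\ref{eq:pi}) below, so only $m=2$ matters.

\emph{The mass of $\pi_k$.}
Fix $1\leq i<k$. Let $\z',\z''$ be independent with laws $\hat\mu_i(y)$ and $\hat\mu_{k-i}(y)$, let $\z$ be their concatenation, and set $D=(z_1''-z_1')/y$. Then
$$\alpha(\z)=\alpha(\z')\,\alpha(\z'')\,y\,W,$$
where $W$ is the volume spanned by $D$ and orthonormal bases of $\V'$ and $\V''$. Since $W\leq(h(\z')+h(\z''))/y$, Lemma \ref{lem:apriori} shows that $W$ is bounded in $L^2$. In the limit, $\V'$ and $\V''$ are independent and uniform, and $D$ is an independent copy of $\sqrt{\tau+\tau'}\Nn$. The span of independent Gaussian vectors is uniform and independent of their volume. Hence
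$$\E[W]\longrightarrow\frac{\beta_{k-1}}{\beta_{i-1}\beta_{k-i-1}}\,\E\sqrt{\tau+\tau'}.$$
All values of $i$ therefore contribute equally, and (\ref{eq:phi2}) gives
\begin{equation}\label{eq:pi}
\int\alpha\,d\pi_k(y)\sim(k-1)\,\nu\,\beta_{k-1}c^{k-1}\,\frac{f(y)}{y^2}(\log y)^{k-2}.
\end{equation}

\emph{The shape under $\pi_k$.}
Decompose $\ee=\ee'+\ee''+tD$ with $\ee'\in\V'$ and $\ee''\in\V''$. Take as reference the law under which $\z',\z''$ are as above and, given these, $\ee',\ee'',t$ are independent standard Gaussians. The law we have to study has a density proportional to
$$W^2\exp\Big(\tfrac12\big(|\ee'|^2+|\ee''|^2+t^2-|\ee'+\ee''+tD|^2\big)\Big).$$
This is a continuous function of $(\V',\V'',D,\ee',\ee'',t)$. Its mean is $\E[W]$, which converges to the mean of its limit, so it is uniformly integrable. Thus the reweighted laws converge. In the limit, $\iota'=\iota(\z',\ee')$ and $\iota''=\iota(\z'',\ee'')$ remain independent of each other and of these six variables, and the law of $(\V,\ee)$ is invariant under rotations.

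The coefficients of $\ee$ are those of $\ee'$ and $\ee''$, except that $t_1'$ becomes $t_1'-t/y$ and $t_1''$ becomes $t_1''+t/y$. Suppose that $i\geq2$. The linear form $\ee'\mapsto t_1'$ equals $1$ at $z_1'-z_2'$. So under the reference law, $t_1'$ is conditionally Gaussian with standard deviation at least $1/\diam(\z')$. As $\diam(\z')/y\to0$, the sign of $t_1'$ is unchanged with high probability. The same holds for $t_1''$ if $k-i\geq2$.

Consequently, with high probability, $\iota=\iota'+\iota''$ when $2\leq i\leq k-2$. When $i=1$ and $k\geq3$, we get $\iota=1_{\{t<0\}}+\iota''$. The symmetry $(D,t)\mapsto(-D,-t)$ shows that, in the limit, this indicator is a fair coin independent of $(\V,\ee)$. The case $i=k-1$ is the same, and $\iota=1$ when $k=2$. Averaging over $i$, the limit of $\iota$ has generating function $P_k$ and is independent of $(\V,\ee)$.

\emph{Conclusion.}
Steps with $|\xi|>\sqrt y$ are negligible in the definition of $\sigma_k(y)$. So (\ref{eq:pi}) and the limit law of $(\V,\ee,\iota)$ also hold for $\sigma_k(y)$, and $\z/y$ is tight under the normalization of $\alpha\,\sigma_k(y)$. We apply Lemma \ref{lem:G} to (\ref{eq:muG}), with $s(y)$ proportional to $\int\alpha\,d\sigma_k(y)$ and $j=k-1$. Point $(ii)$ gives the asymptotics of $a_k$. By Point $(iii)$, $X_n\to+\infty$, so that $(\V,\ee,\iota)$ is asymptotically independent of the walk and has the announced law. Finally $X_n/x\to0$, so that all the $z_i$ equal $Z_n+o(x)$.
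\end{proof}

\subsection{The facets}
We have $\tau+\tau'=(2\Gamma_{2\nu}\mathsf B(1-\mathsf B))^{-1}$ in law, where $\mathsf B$ is an independent Beta$(\nu,\nu)$ variable. Hence
$$\E\sqrt{\tau+\tau'}=\frac{\Gamma(2\nu-\frac12)\,\Gamma(\nu-\frac12)^2}{\sqrt2\;\Gamma(2\nu-1)\,\Gamma(\nu)^2},\qquad\text{so that}\qquad\sqrt{2\pi}\,c=\Lambda.$$
Moreover $\beta_{d-1}=2^{(d-1)/2}\Gamma(d/2)/\sqrt\pi$, which gives
$$|\Sp|\,\beta_{d-1}c^{d-1}=2\Lambda^{d-1}.$$
By (\ref{eq:facets}), the expectation in Theorem \ref{theo:local} (2) equals $\int_Ad\theta\int_x^{+\infty}a_d(y)\,dy$. That statement thus follows from Proposition \ref{prop}.

Let now $N\to+\infty$ in (\ref{eq:facets}), with $\Phi$ bounded. Fix $x_0$ such that $f\asymp g$ on $[x_0,+\infty)$. By Lemma \ref{lem:apriori}, the region $x\leq x_0$ contributes $O(N^dw(x_0)^{N-d})=o(1)$. Let $M^{(N)}$ be the largest of $N$ copies of $M$. Since $u\sim U$, the ratio $\ell(M^{(N)}\vee0)/\log N$ converges to $1/\kappa$ in every $L^p$.

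For $m\geq2$ and $x\geq x_0$, the integrand is at most $CN^mw^{N-m}u^{m-1}f\,\ell^{d-2}$. Up to a constant, this is $\ell^{d-2}$ times the density of the $m$-th largest copy. These terms are therefore $O((\log N)^{d-2})$. For $m=1$, the function $Nw^{N-1}f$ is the density of $M^{(N)}$. Define, for a facet $F$ and $0\leq k\leq d-1$,
$$\chi_k(F)=\E_\ee\binom{\iota(F,\ee)}{d-1-k},$$
where the average is over $\ee$ only. Proposition \ref{prop} yields
\begin{equation}\label{eq:chi}
\E\sum_F\chi_k(F)1_{\{\theta\in A\}}\sim2\,\frac{|A|}{|\Sp|}\Big(\frac\Lambda\kappa\log N\Big)^{d-1}\,[b^{d-1-k}]\,P_d(1+b).
\end{equation}
Since $\chi_{d-1}=1$, this includes the number of facets.

To compute the coefficient, set $\mathcal R(t)=\sum_{k\geq1}P_k(1+b)t^{k-1}-b/2$. The recursion for $P_k$ reads $\mathcal R'=\mathcal R(\mathcal R+b)$ with $\mathcal R(0)=1$. Hence $\mathcal R$ is the derivative of $-\log(1-(e^{bt}-1)/b)$. Expanding the logarithm, we find
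\begin{equation}\label{eq:stir}
[b^{d-1-k}]\,P_d(1+b)=\frac{k!}{(d-1)!}\stir d{k+1}.
\end{equation}

\subsection{From facets to faces}
We adapt the classical way of counting faces by means of a linear function on the dual polytope \cite[Chapter 8]{Zie}. Let $N>d$, so that $\K_N$ is a simplicial polytope. Take independent standard Gaussian vectors $\omega,\omega'$ of $\R^d$, and set
$$\Xi(\vartheta)=\langle\vartheta,\omega'\rangle/|\langle\vartheta,\omega\rangle|.$$
If a facet $F$ has normal $\theta$, the gradient $\ee_F=\nabla\Xi(\theta)$ lies in $\theta^\perp$ and has a uniform direction. Write $\ee_F=\sum t_iz_i$ with $\sum t_i=0$. Almost surely, no $t_i$ vanishes.

Consider the $k$-face of $F$ whose vertices are indexed by a set $I$. For small $v\in\theta^\perp$, the vector $\theta+v$ is in its normal cone exactly when $\langle v,z_i\rangle$ takes a common value $v_0$ for $i\in I$, and is at most $v_0$ for $i\notin I$. In that case,
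$$\langle\ee_F,v\rangle=\sum_{i\notin I}t_i\big(\langle v,z_i\rangle-v_0\big).$$
So $\theta$ is a local maximum of $\Xi$ on this cone if and only if $t_i>0$ for all $i\notin I$. This happens for $\binom{\iota(F,\ee_F)}{d-1-k}$ of the $k$-faces of $F$.

The function $\Xi$ is affine on each hyperplane $\{\langle\cdot,\omega\rangle=\pm1\}$. If the normal cone of a $k$-face meets $\omega^\perp$ only at $0$, its section by these hyperplanes is a single polytope, and the face is counted exactly once. Any other $k$-face is counted at most twice. Its vertices project into a facet of the projection $\K_N'$ of $\K_N$ on $\omega^\perp$, and a.s.\ only $d-1$ particles project into a given facet. There are thus at most $2^{d-1}\F_{d-2}(\K_N')$ such faces.

Given $\omega$, the polytope $\K_N'$ is the hull of a process in dimension $d-1$ which satisfies Assumption \ref{assum} with the same constants. By the previous subsection (trivially if $d=2$), it has $O((\log N)^{d-2})$ facets on average. Averaging over $\omega$ and $\omega'$, we get
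\begin{equation}\label{eq:Fk}
\E\Big|\F_k(\K_N)-\sum_F\chi_k(F)\Big|=O\big((\log N)^{d-2}\big).
\end{equation}
Together with (\ref{eq:chi}) and (\ref{eq:stir}), this proves Theorem \ref{theo:faces}. \qed

\section{The vertices: proof of Theorem \ref{theo:LLN} and Corollary \ref{cor}}

We shall show that biasing the process by its number of vertices does not increase this number at first order.

The definition of $\mu_k(x)$ and Lemma \ref{lem:equ} remain valid, with the same proof, if we record the whole marked family $S$ instead of $\z$. We keep the same notation. In particular, $\hat\mu_1(x)$ is a version of the law of a family given $M=x$. The \emph{depth} of a point is $x-\langle\theta,\cdot\rangle$, and the \emph{spine} is the ancestral line of the first marked particle.

Under $\hat\mu_1(x)$, the unmarked particles of the spine follow the walk of Lemma \ref{lem:G}$(iii)$ with $s=s_*$. Given the spine, their broods are independent. For such a particle at depth $y$, let $\mathsf n$ be the number of its other children whose family belongs to a given set $\mathcal A$. Then
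\begin{equation}\label{eq:brood}
\E[\mathsf n]\leq\frac{\varphi''(w(y))}{\varphi'(w(y))}\Pb(\mathcal A),\qquad\E[\mathsf n(\mathsf n-1)]\leq\frac{\varphi'''(w(y))}{\varphi'(w(y))}.
\end{equation}
Let $\rad S$ be the largest distance from the birthplace of a family to one of its places of death. Theorem \ref{theo:local} gives $\Pb(\rad S>x)\leq CU(x)$.

For a finite set of points, let $\vv_\delta$ be the number of those which maximize $\langle\vartheta,\cdot\rangle$ for some $\vartheta\in\Sp$ with $|\vartheta-\theta|\leq\delta$. Define $\vv^\delta$ in the same way with $|\vartheta-\theta|\geq\delta$. Then $\vv^\delta\leq\F_0\leq\vv_\delta+\vv^\delta$, and $\vv_\delta$ is subadditive under unions.

\subsection{A priori estimates}
For small $\delta$, choose a simplicial cone $\mathcal C$ which contains the cap of radius $\delta$ around $\theta$, and whose trace on the sphere lies in the cap of radius $C_0\delta$. If a vertex is counted in $\vv_\delta$, the intersection of its normal cone with $\mathcal C$ has an extreme ray. This ray lies in the relative interior of a face of $\mathcal C$. It is then the normal of a facet, containing the image of the vertex, of the projected hull on the span of that face. We apply (\ref{eq:chi}) and Theorem \ref{theo:local} to these finitely many projections, families with at most $d$ particles being negligible. Only the face $\mathcal C$ itself contributes at first order, and we get
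\begin{gather}
\E[\vv_\delta(\K_N)]\leq(C\delta^{d-1}+o(1))(\log N)^{d-1},\label{eq:capN}\\
\E\Big[\vv_\delta(S);\,M>\frac x2,\ \rad S\leq\frac x{4C_0\delta}\Big]\leq(C\delta^{d-1}+o(1))\,U(x)(\log x)^{d-1}.\label{eq:cap1}
\end{gather}
For the second bound, we used that $M_\vartheta>x/4$ throughout $\mathcal C$ on this event.

\begin{lemma}\label{lem:cap}
For $1\leq k\leq d$ and $\eta>0$,
$$\lim_{\delta\downarrow0}\limsup_{x\to+\infty}\ \hat\mu_k(x)\Big(\vv_\delta(S)>\eta(\log x)^{d-1}\ \text{ or }\ \rad S>x/\delta\Big)=0.$$
\end{lemma}

\begin{proof}
\emph{The case $k=1$.}
Cut the spine after $n=\lceil\eps x^2\rceil$ particles. Call $S_0$ the family of the next one, and $S_1$ the rest. By (\ref{eq:path}), these $n$ particles stay within distance $x/4$ of the origin with probability $1-o_\eps(1)$. Given this, (\ref{eq:brood}) shows that they have on average at most $C\eps$ other children with a family of radius larger than $x/4$. Hence $\rad S_1\leq x/2$ with probability $1-o_\eps(1)$.

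By the local limit theorem, the depth $y$ of the birthplace of $S_0$ has a density at most $C_\eps f(y)/U(x)$ on $[x/2,2x]$. Given $y$, the law of $S_0$ is $\hat\mu_1(y)$. So, for $y$ in this interval, the law of $S_0$ is at most $C_\eps/U(x)$ times the law of an ordinary family restricted to $\{M>x/2\}$. By (\ref{eq:cap1}), up to an event of probability $C_\eps o_\delta(1)$, we have $\vv_\delta(S_0)\leq\eta(\log x)^{d-1}$ and $\rad S_0\leq x/(4C_0\delta)$. The marked particle then lies beyond all of $S_1$ in every direction of the cap, and $\vv_\delta(S)=\vv_\delta(S_0)$. Let $\delta\downarrow0$ and then $\eps\downarrow0$.

\emph{Induction step.}
Let $S^\flat$ be obtained from $S$ as follows. Whenever a child of a spine particle is off the spine and its family carries a mark, we remove its strict descendants. We then keep only the first mark. Along with the lemma, we prove by induction the following property:
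\begin{itemize}
\item[$(\star_k)$] as $x\to+\infty$, if $\hat\mu_1(x)(\mathcal A_x)\to0$, then $\hat\mu_k(x)(S^\flat\in\mathcal A_x)\to0$.
\end{itemize}
By the proof of Proposition \ref{prop}, the following holds with high probability under $\hat\mu_k(x)$. The last common ancestor of the marks lies at a depth $y$ with $1\ll y\ll x$, and exactly two of its children have marked families $S'$ and $S''$. Given the rest of $S$ and the number $i$ of marks in $S'$, the pair $(S',S'')$ has a density bounded in $L^2$ with respect to $\hat\mu_i(y)\otimes\hat\mu_{k-i}(y)$. Since $S=S^\flat\cup S'\cup S''$, the lemma follows by subadditivity from $(\star_k)$ and the induction hypothesis. It remains to prove $(\star_k)$.

The family $S^\flat$ depends on $S'$ only through $(S')^\flat$, and on $S''$ only through its first step. By the $L^2$ bound and $(\star_i)$, we may replace $(S')^\flat$ by an independent sample of $\hat\mu_1(y)$. By (\ref{eq:mu}), outside the negligible event $\{|Y|>y/2\}$, the first step of $S''$ has a density at most $C\varrho$.

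We are left with a family with one mark, in which a spine particle at depth $y\leq x$ and one of its childless children are distinguished. Compare its weight with that of the same family under $\hat\mu_1(x)$. The factor $p_0$ of this child is absent, and the factor $f(y)/f(x)$ of the continuing spine is replaced by at most
$$C\,\frac{y\,a_i(y)\,a_{k-i}(y)}{a_k(x)}\leq C\,\frac{f(y)}{f(x)}\,\frac{u(y)}{\log x}.$$
Summing over the distinguished pair, the resulting law is at most
$$\frac{C\,\Sigma}{\log x}\;\hat\mu_1(x),\qquad\text{where}\quad\Sigma=\sum_n u(X_n)\,\mathsf n_n1_{\{X_n\geq x_0\}}.$$
Here $x_0$ is a large constant, and $\mathsf n_n$ is the number of other children of the $n$-th spine particle. By (\ref{eq:der}) and (\ref{eq:brood}), the first two moments of the $n$-th term, given the spine, are at most $C\bar X_n^{-2}$. Two applications of Lemma \ref{lem:G}$(i)$ then give
$$\int\Sigma^2\,d\hat\mu_1(x)\leq\frac{C\,G\big(s_1+\bar y^{-2}Gs_1\big)(x)}{f(x)}\leq\frac{C\,Gs_2(x)}{f(x)}\leq C(\log x)^2.$$
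Property $(\star_k)$ follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Study of the limit}
Set $\mathcal X=\F_0(\K_N)/(\log N)^{d-1}$, and let $c_0>0$ be the limit of $\E[\mathcal X]$. Put $H(t)=\min(t,2c_0)-c_0$. We shall prove that
\begin{equation}\label{eq:bias}
\E[\mathcal XH(\mathcal X)]\leq c_0\,\E[H(\mathcal X)]+o(1).
\end{equation}
Since $(t-c_0)H(t)\geq\min((t-c_0)^2,c_0^2)$, this implies that $\mathcal X\to c_0$ in probability. The means converge, so the convergence also holds in $L^1$.

Let $\Pb^1_{\theta,x}$ be the law of $N$ independent families, the first having law $\hat\mu_1(x)$ and the others being conditioned on $M\leq x$. Define $\Pb^d_{\theta,x}$ in the same way, with $\hat\mu_1(x)$ replaced by the normalization of $\chi_0\,\hat\mu_d(x)$. This last law has a bounded density with respect to $\hat\mu_d(x)$. By (\ref{eq:Fk}) and the proof of (\ref{eq:chi}),
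$$\E[\mathcal XH(\mathcal X)]=\frac{c_0}{|\Sp|}\int_{\Sp}d\theta\int Nw^{N-1}f(x)\,\E^d_{\theta,x}[H(\mathcal X)]\,dx+o(1).$$
On the other hand, for every $\theta$,
$$\E[H(\mathcal X)]=\int Nw^{N-1}f(x)\,\E^1_{\theta,x}[H(\mathcal X)]\,dx.$$
It therefore suffices to show that $\E^d_{\theta,x}[H(\mathcal X)]\leq\E^1_{\theta,x}[H(\mathcal X)]+o(1)$ when $Nu(x)$ stays in a compact subset of $(0,+\infty)$.

Fix $\eta>0$. The conditioning of the $N-1$ unmarked families has a probability bounded away from $0$. By (\ref{eq:capN}) and Lemma \ref{lem:cap}, we can thus choose $\delta$ such that, for large $N$,
\begin{equation}\label{eq:near}
\Pb^d_{\theta,x}\big(\vv_\delta(\K_N)>\eta(\log N)^{d-1}\big)\leq\eta.
\end{equation}

Next, cut the spine at $T=T_{\eps x}$. Call $S_0$ the family of the following spine particle, and $O$ the set of all other particles. On the event that all the marks lie in $S_0$, the weight of $O$ is the same under both laws, except for one factor. This factor is $f(X_T)/f(x)$ under $\Pb^1_{\theta,x}$, and
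$$\int\chi_0\,\alpha\,d\mu_d(X_T)\Big/\int\chi_0\,\alpha\,d\mu_d(x)$$
under $\Pb^d_{\theta,x}$. By Proposition \ref{prop}, the two are equivalent on $\{X_T\in J\}$, an event whose probability under $\Pb^1_{\theta,x}$ tends to one. So the total variation distance between the two laws of $O$ tends to $0$. Moreover, by Lemma \ref{lem:cap}, there is a constant $K$, independent of $\eps$, such that $\rad S_0\leq K\eps x$ with probability at least $1-\eta$ under both laws, for large $N$.

We claim that, for small $\eps$, the family $S_0$ is hidden by the spine in every direction outside the cap. Consider the vector from the spine particle at time $T$ to the one at time $T_{2^j\eps x}$, divided by $2^j\eps x$. By (\ref{eq:path}), these vectors converge jointly, for $2^j\eps<1$, to $-(1-2^{-j})\theta+\mathcal Z_j$. Here $\mathcal Z_0=0$, and the variables $\mathcal Z_j-\mathcal Z_{j-1}/2$ are independent copies of $\sqrt{\tau_{1/2}}\,\Nn$. This autoregressive chain a.s.\ visits every open subset of $\theta^\perp$ infinitely often.

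For each $\vartheta\neq\theta$, there is some $z\in\theta^\perp$ with $\langle\vartheta,z-\theta\rangle>0$. By compactness, if $\eps$ is small enough, the following holds with probability at least $1-\eta$ for large $N$. In every direction $\vartheta$ with $|\vartheta-\theta|\geq\delta$, some spine particle of $O$ lies more than $K\eps x$ beyond the birthplace of $S_0$. This proves the claim.

Thus $\vv^\delta(\K_N)=\vv^\delta(O)$ with probability $1-O(\eta)$ under both laws. Up to events of probability $O(\eta)$, and using (\ref{eq:near}), we get
$$\F_0(\K_N)\leq\vv^\delta(O)+\eta(\log N)^{d-1}\ \text{ under }\Pb^d_{\theta,x},\qquad\F_0(\K_N)\geq\vv^\delta(O)\ \text{ under }\Pb^1_{\theta,x}.$$
The function $H$ is bounded, nondecreasing and Lipschitz. Letting $\eta\downarrow0$ gives (\ref{eq:bias}), and Theorem \ref{theo:LLN} follows. \qed

\subsection{The conditioned case}
Let $\mathcal E$ be one of the two events of Corollary \ref{cor}. Then $\Pb(\mathcal E)\asymp U(x)$. For the first event, this is Theorem \ref{theo:local}. For the second, it follows from Slack's theorem \cite{Sla}: the probability $\mathsf q_n$ of surviving $n$ generations satisfies $\psi(\mathsf q_n)/\mathsf q_n\sim1/((\gamma-1)n)$.

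Given $\mathcal E$, the family contains an ancestral line whose initial part converges, after rescaling, to a process that is locally absolutely continuous with respect to Brownian motion. This follows from (\ref{eq:path}) in the first case and from Donsker's theorem in the second. The hull of a Brownian path contains its starting point in its interior. Hence $\K_1$ contains the centred ball of radius $\delta x$ with conditional probability $1-o_\delta(1)$.

Take $N=\lfloor\eps/\Pb(\mathcal E)\rfloor$, so that $\log N\sim\kappa\log x$. The event that exactly one of the $N$ families belongs to $\mathcal E$ has a probability bounded away from $0$. So the convergence in probability of Theorem \ref{theo:LLN} still holds given this event. The distinguished family then has the conditioned law, and all the others have radius at most $\delta x$ with probability at least $1-C_\delta\eps$. When they do, and the distinguished hull contains the ball, that hull equals $\K_N$. Letting $x\to+\infty$, then $\eps\downarrow0$ and finally $\delta\downarrow0$ proves Corollary \ref{cor}. \qed

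\end{document}
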